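# Borel Resummation of the Wyld Diagrams: Recovering the Exact Statistics of a Randomly Stirred Fluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Wyld expansion and the path-integral theory of a randomly stirred fluid are known to agree order by order. This leaves open whether their common series determines the statistics of the fluid. We prove that it does, for the Navier-Stokes equations with an arbitrary finite cutoff in two or three dimensions. We first continue the stationary state to complex values of the forcing intensity, which is proportional to ${\rm Re}^2$. Next we bound the remainder of the series at all orders, on a domain that shrinks with the order. It follows that below a threshold Reynolds number every stationary correlation and response function is the Borel sum of its diagrams. The same holds for the mass operators of the Dyson and Wyld equations. Lastly, when the forcing satisfies Hörmander's condition, which thermal noise guarantees, a regularized Borel integral gives the exact correlation and response functions at every Reynolds number.

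## 1. Introduction

A viscous fluid driven by a stationary random force is described by its correlation functions and by its mean responses to small changes of the force. There are two systematic ways to expand these quantities. Wyld [2] iterated the equation of motion and averaged the resulting trees. Martin, Siggia and Rose [3] introduced a response field, and their theory was cast as a path integral by Janssen and De Dominicis [4].

L'vov and Procaccia [1] showed that the two methods give the same nonzero diagrams at every order. Berera, Salewski and McComb [5] later compared the renormalized expansions through fourth order. Bonicelli, Dappiaggi and Drago gave a rigorous perturbative version of the correspondence for stochastic differential equations [6].

These are statements about formal power series. As stressed in [1], the expansion parameter is the Reynolds number Re, and the series is not expected to converge. A term like $\exp(-1/{\rm Re}^2)$ is invisible at every order, yet it is of order unity in a turbulent flow. One may therefore doubt that the diagrams contain the stationary statistics at all. Asymptotic expansions of stationary measures at weak noise [7] cannot settle this question.

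In equilibrium problems the corresponding doubt is removed by Borel summability [8]. Related results cover the semiclassical partition function [9], the short-time expansion of diffusions with gradient drift [10], and the short-time expansion of deterministic Navier-Stokes solutions [11]. For stochastic hydrodynamics, Borel summation has been discussed by saddle-point methods [12]. We know of no proof for the stationary state of a stirred fluid. There are two obstacles. The state has no Gibbs weight whose integration contour could be rotated. Moreover, a complex coupling destroys energy conservation, and complex solutions can blow up.

Our aim is to overcome these obstacles and to turn the order-by-order equivalence of [1] into an exact one. We keep finitely many Fourier or Stokes modes, just as the path integral of [1] is defined on a grid. The number of modes is arbitrary, but the constants depend on it.

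In Sec. 2 we define the series and state the results. Section 3 continues the dynamics to complex forcing intensity, and Sec. 4 estimates the remainder of the series. The resummations are performed in Sec. 5. Section 6 describes what remains open, and the Appendix justifies the calculation of Sec. 3.

## 2. The Naive Perturbation Series

### 2.1 The equation of motion

Consider an incompressible fluid in a periodic box, with zero mean flow, or in a vessel with rigid walls. Expand the velocity in orthonormal eigenfunctions of the Stokes operator and keep $m$ of them. In units of the slowest viscous time, the amplitudes $u\in\mathbb R^m$ obey

$$du=b(u)\,dt+\sqrt{2\epsilon}\,\sigma\,dw,\qquad b(u)=-Au+B(u,u).\tag{2.1}$$

Here $w$ is a standard Wiener process, $\sigma\neq0$ is a real matrix with columns $\sigma_\alpha$, and $B$ is real, bilinear and symmetric. We use only dissipation and energy conservation:

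$$u\cdot Au\ge|u|^2,\qquad u\cdot B(u,u)=0 .\tag{2.2}$$

The real matrix $A$ need not be symmetric. Thus a stirring force with a finite correlation time, of Ornstein-Uhlenbeck type, is also covered: one appends a large multiple of the force to $u$ and rescales time.

Dividing $u$ by $\sqrt\epsilon$ removes $\epsilon$ from the force and multiplies the vertex by $\sqrt\epsilon$. Hence $\epsilon\propto{\rm Re}^2$, where Re is the expansion parameter of [1]. With $D=\sigma\sigma^T$, the generator of (2.1) is

$$L_\epsilon=b\cdot\nabla+\epsilon\Delta_D,\qquad \Delta_D=\sum_\alpha(\sigma_\alpha\cdot\nabla)^2 .\tag{2.3}$$

We write $P_t$ for its Markov semigroup and $\mu_\epsilon$ for the average in a stationary state.

One of our results needs Hörmander's condition.

**(H)** The fields $\sigma_\alpha$, together with their iterated Lie brackets with $b$ and with one another, span $\mathbb R^m$ at every point.

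Thermal noise, which is included in [1], makes $D$ positive definite, and then (H) is automatic. It also holds for suitable stirring of a few large-scale modes alone [13].

### 2.2 The statistical quantities and their diagrams

Fix times $t_1\le\dots\le t_r$. Let each $M_l$ be either multiplication by a component $u_a$ or a derivative $\partial_a=\partial/\partial u_a$. We study

$$W(\epsilon)=\mu_\epsilon\big(M_1P_{t_2-t_1}M_2\cdots P_{t_r-t_{r-1}}M_r1\big).\tag{2.4}$$

A derivative measures the response to an impulsive force, or "kick", at time $t_l$. Up to a factor $i$, it is the response field of the path integral. Thus (2.4) includes all velocity correlations and all linear and nonlinear responses.

We need a compact expression for the sum of the diagrams of a given order. Start the equation $\dot u=b(u)+f$ at time $\tau$ from the point $x$, with $f$ a finite sum of kicks. Multiply together the velocity components that (2.4) prescribes at the times $t_l>\tau$. Then differentiate, at zero amplitude, with respect to the additional kicks that (2.4) prescribes at the times $t_l>\tau$. Operations at equal times are ordered by their index. Call the result $\mathcal M_\tau(x;f)$, and define

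$$Q_j(\tau,x)=\frac1{j!}\int_{(\tau,\infty)^j}\!d\tau_1\cdots d\tau_j\sum_{\alpha_1,\dots,\alpha_j}\partial_{h_1}^2\cdots\partial_{h_j}^2\,\mathcal M_\tau\Big(x;\sum_ih_i\sigma_{\alpha_i}\delta(t-\tau_i)\Big)\Big|_{h=0},\tag{2.5}$$

$$a_j=\lim_{\tau\to-\infty}Q_j(\tau,0).\tag{2.6}$$

The limit is shown to exist in Sec. 4.2.

At $x=0$ the Taylor coefficients of $\mathcal M_\tau$ in $f$ are sums of Wyld's trees. Pairing $2j$ branches with the covariance $2\epsilon D\,\delta(t-t')$ produces the factor $(2\epsilon)^j(2j-1)!!/(2j)!=\epsilon^j/j!$. Therefore $a_j\epsilon^j$ is the sum of all Wyld diagrams for $W$ with $j$ bare correlators. By Sec. 4 of [1], it is also the corresponding term of the path-integral expansion.

### 2.3 The results

The Borel transform of the series $\sum a_j\epsilon^j$ is

$$\widehat W(s)=\sum_{j\ge0}\frac{a_j}{j!}\,s^j .\tag{2.7}$$

**Theorem 1.** *There is an $\epsilon_0>0$, depending only on $A,B,D$, such that the stationary state is unique for $0<\epsilon<\epsilon_0$ and the following holds for every quantity (2.4). The series (2.7) converges near $s=0$. It continues analytically along the whole half-line $s\ge0$, where it is $O(e^{s/\epsilon_0})$, and*

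$$W(\epsilon)=\frac1\epsilon\int_0^\infty e^{-s/\epsilon}\,\widehat W(s)\,ds,\qquad 0<\epsilon<\epsilon_0 .\tag{2.8}$$

**Theorem 2.** *Assume (H). Then for every $\epsilon>0$ the stationary state is unique and, as $\delta\downarrow0$,*

$$W(\epsilon)=\frac1\epsilon\int_0^\infty\frac{e^{-s/\epsilon}\,\widehat W(s)}{\Gamma(1+\delta s)}\,ds+O(\delta).\tag{2.9}$$

The integral in (2.9) involves nothing but the diagrams. Indeed, Mittag-Leffler's method sums a power series throughout its star of analyticity [14]. So for every $s\ge0$ the value $\widehat W(s)$ is the limit of $\sum_j a_js^j/[j!\,\Gamma(1+\delta'j)]$ as $\delta'\downarrow0$.

For the third result, let

$$G_{ac}(t)=\mu_\epsilon(\partial_cP_tu_a),\qquad t\ge0,$$

be the Green's function, which vanishes for $t<0$. Let $F_{ac}(t)$ be the covariance of $u_a(t)$ and $u_c(0)$. Take Fourier transforms with the factor $e^{i\omega t}$, and put $G_0(\omega)=(A-i\omega)^{-1}$. The exact mass operators $\Sigma$ and $\Phi$ are defined by the Dyson and Wyld equations

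$$G=G_0+G_0\Sigma G,\qquad F(\omega)=G(\omega)\,[2\epsilon D+\Phi(\omega)]\,G(-\omega)^T .\tag{2.10}$$

**Theorem 3.** *There is an $\epsilon_1>0$ such that, for $0<\epsilon<\epsilon_1$ and every real $\omega$, Eqs. (2.10) determine $\Sigma(\omega)$ and $\Phi(\omega)$ uniquely. Both are the Borel sums, in the sense of Theorem 1, of their series in $\epsilon$.*

For a homogeneous flow these are the series of irreducible diagrams, with bare lines, constructed in Sec. 3 of [1].

## 3. Complex Forcing Intensity

### 3.1 Setting up the continuation

We keep the velocity and the vertex real and let only $\epsilon$ in (2.3) become complex. Energy conservation then remains available. For a parameter $\kappa>0$, to be chosen later, set

$$v=\sqrt\kappa\,u,\qquad\lambda=\kappa^{-1/2},\qquad\eta=\kappa\epsilon .\tag{3.1}$$

In the variable $v$ the generator is $L=b_\lambda\cdot\nabla+\eta\Delta_D$, with $b_\lambda=-Av+\lambda B(v,v)$. We let $\eta$ range over the disc

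$$\Omega=\{\eta:\ \Re(1/\eta)>2\|D\|\},$$

where $\Re$ denotes the real part.

Let $\gamma$ be the standard Gaussian measure in $v$, and let $H^k$ be the space with norm

$$\|g\|_k^2=\sum_{j\le k}\int|\nabla^jg|^2\,d\gamma .$$

Both $\partial/\partial v_a$ and multiplication by $v_a$ map $H^{k+1}$ boundedly into $H^k$. Fix an integer $k_0>3+\frac12{\rm tr}\,A$. Since ${\rm tr}\,A\ge m$, Sobolev's inequality on unit balls gives

$$|g(v)|+|\nabla g(v)|+|\nabla^2g(v)|\le Ce^{|v|^2/3}\|g\|_{k_0}.\tag{3.2}$$

**Lemma 1.**

*(a) For every $\lambda>0$ and $k\ge0$, $P_t$ extends from real $\eta$ to operators on $H^k$ that are holomorphic in $\eta\in\Omega$ and strongly continuous in $t$. They satisfy*

$$\|P_tg\|_k\le e^{Ct}\|g\|_k,\qquad\int_0^1\big\||v|P_tg\big\|_0^2\,dt\le C\|g\|_0^2 .\tag{3.3}$$

*(b) For every $k\ge k_0$ there is a $\lambda_k\in(0,1]$ with the following property. For $\lambda\le\lambda_k$ there is a functional $\mu$ on $H^k$, holomorphic in $\eta\in\Omega$, such that*

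$$|\mu(g)|\le C\|g\|_k,\qquad\|P_tg-\mu(g)\|_k\le Ce^{-t/2}\|g\|_k .\tag{3.4}$$

*For real $\eta$, $\mu$ is the average in the unique stationary state.*

*The constants are uniform in $\eta\in\Omega$, and in $\lambda$ as long as $\lambda\le1$.*

In the next two subsections we calculate with a solution $\varphi$ of $\partial_t\varphi=L\varphi$ as if it were a polynomial in $v$. The Appendix shows that the calculation is exact for polynomial approximations, passes to the limit, and identifies that limit.

### 3.2 The energy estimate

For any tensor-valued $\psi$, integration by parts and (2.2) give

$$\Re\int\bar\psi\,(b_\lambda\cdot\nabla\psi)\,d\gamma=\frac12\int(v\cdot b_\lambda-{\rm div}\,b_\lambda)|\psi|^2d\gamma\le\frac12\int\big({\rm tr}\,A-|v|^2+C\lambda|v|\big)|\psi|^2d\gamma .$$

For the diffusion term, completing the square gives

$$\begin{aligned}\Re\Big(\eta\int\bar\psi\,\Delta_D\psi\,d\gamma\Big)&\le\int\Big(-\Re\eta\,|\sigma^T\nabla\psi|^2+|\eta|\,|\sigma^Tv|\,|\psi|\,|\sigma^T\nabla\psi|\Big)d\gamma\\&\le\frac{|\eta|^2\|D\|}{4\,\Re\eta}\int|v|^2|\psi|^2d\gamma\le\frac18\int|v|^2|\psi|^2d\gamma .\end{aligned}$$

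The last step uses $|\eta|^2/\Re\eta=1/\Re(1/\eta)$. This identity is the reason that $\Omega$ is a disc tangent to the imaginary axis.

Put $\psi_j=\nabla^j\varphi$ and $N_j=\|\psi_j\|_0$. Because the drift is quadratic,

$$\partial_t\psi_j=L\psi_j-A_j\psi_j+\lambda E_j,\qquad|E_j|\le C_j\big(|v||\psi_j|+|\psi_{j-1}|\big).\tag{3.5}$$

Here $A_j$ is the sum of the actions of $A^T$ on the $j$ indices, so that $\Re(\bar\psi\cdot A_j\psi)\ge j|\psi|^2$. The term $\psi_{j-1}$ comes from second derivatives of $b_\lambda$. It is absent for $j\le1$, here and below.

Combine these estimates and use $C\lambda|v|\le|v|^2/8+2C^2\lambda^2$. The result is

$$\frac12\frac{d}{dt}N_j^2\le\Big(\frac12{\rm tr}\,A-j+C_j\lambda^2\Big)N_j^2-\frac14\big\||v|\psi_j\big\|_0^2+C_j\lambda N_{j-1}N_j .\tag{3.6}$$

Summing over $j\le k$ and applying Gronwall's inequality gives (3.3).

### 3.3 Relaxation to the stationary state

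Equation (3.6) shows that sufficiently high derivatives are damped by the viscosity. A similar gain from high derivatives is familiar in the theory of transfer operators [15]. For $k\ge k_0$ and small $\lambda$,

$$\dot N_k\le-N_k+C\lambda N_{k-1}.$$

Time derivatives of norms are understood as upper right derivatives.

The lower derivatives are controlled through their means $\chi_j=\int\psi_j\,d\gamma$. One integration by parts gives

$$\int L\psi_j\,d\gamma=\int(b_\lambda+\eta Dv)\cdot\nabla\psi_j\,d\gamma=O(N_{j+1}).$$

Hence, by (3.5),

$$|\dot\chi_0|\le CN_1,\qquad\frac d{dt}|\chi_j|\le-|\chi_j|+CN_{j+1}+C\lambda(N_j+N_{j-1})\quad(1\le j<k).\tag{3.7}$$

Set $y_j=|\chi_j|$ for $1\le j<k$, and $y_k=N_k$. The Gaussian Poincaré inequality $N_j\le|\chi_j|+N_{j+1}$ implies $N_j\le\sum_{i\ge j}y_i$. We thus obtain a system that is triangular up to terms of order $\lambda$:

$$\dot y_j\le-y_j+C\sum_{i>j}y_i+C\lambda\sum_{i=1}^ky_i,\qquad1\le j\le k .$$

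For $0<\theta<1$ the sum $Y=\sum_j\theta^{-j}y_j$ therefore satisfies

$$\dot Y\le\Big(-1+\frac{C\theta}{1-\theta}+Ck\lambda\theta^{-k}\Big)Y .$$

Choose first $\theta$ and then $\lambda_k$ so small that $\dot Y\le-Y/2$. Since $Y$ is equivalent to $\|\nabla\varphi\|_{k-1}$, this norm decays like $e^{-t/2}$. By (3.7), $\chi_0$ converges at the same rate, and we call its limit $\mu(g)$. One more use of the Poincaré inequality gives (3.4).

## 4. The Remainder of the Series

### 4.1 The size of a high order

We now return to the variable $u$ and estimate the sums (2.5) without counting diagrams. For $\tau<t_r$, let $t(\tau)$ be the first of the times $t_l$ after $\tau$.

**Lemma 2.** *For every $k$ there is a $C$, independent of $j$ and of all the times, such that for $1\le q\le k$ and $x\in\mathbb R^m$*

$$|\nabla^qQ_j(\tau,x)|\le C^{j+1}(j+1)^j\,e^{C(j+1)|x|}\,e^{-[t(\tau)-\tau]/2}.\tag{4.1}$$

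*Without the last factor, the bound also holds for $q=0$. If $M_l$ is a derivative, $l<r$ and $\tau<t_l$, the last factor may be replaced by $e^{-(t_{l+1}-t_l)/2}$.*

The proof has two steps.

*Stability under complex kicks.* Choose $\beta>0$ such that $|B(y,y')|\le\beta|y||y'|$ for complex vectors. By (2.2), the unforced solution $u_*$ starting from $x$ obeys $|u_*(t)|\le|x|e^{-(t-\tau)}$.

Perturb it by complex kicks, counting a displacement of $x$ as a kick at time $\tau$. Suppose that the total size of the kicks in each interval $[\tau+c,\tau+c+1)$, $c=0,1,\dots$, is at most

$$\varrho=e^{-2\beta|x|}/(12\beta).$$

As long as the deviation $y=u-u_*$ satisfies $|y|\le1/(4\beta)$, we have between kicks

$$\frac{d|y|}{dt}\le\Big(-\frac34+2\beta|u_*|\Big)|y| .$$

Consequently

$$|y(t)|\le e^{2\beta|x|}\,\varrho\,\Big(1+\sum_{i\ge0}e^{-3i/4}\Big)<\frac1{4\beta}.$$

The assumed bound therefore persists for all time. The solution is holomorphic in the kick amplitudes, and $|u|\le|x|+1/(4\beta)$.

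The linearized equation around this solution has growth rate at most $-\frac12+2\beta|u_*|$. Hence

$$\|\partial u(t)/\partial u(t')\|\le e^{2\beta|x|}e^{-(t-t')/2},\qquad t\ge t'\ge\tau.\tag{4.2}$$

*The pairings as an average over trains of kicks.* Take independent random signs $\xi_{ic\alpha}=\pm1$ and independent offsets $\theta_i$, uniform on $(0,1)$. For $i=1,\dots,j$ define

$$f_i(t)=\sum_{c\ge0}\sum_\alpha\xi_{ic\alpha}\,\sigma_\alpha\,\delta(t-\tau-c-\theta_i).$$

Only the finitely many kicks before $t_r$ matter. The average over signs removes all cross terms from a second derivative along $f_i$. The average over $\theta_i$ then restores the integral over $\tau_i$. Thus

$$Q_j(\tau,x)=\frac1{j!}\,\mathbb E\;\partial_{z_1}^2\cdots\partial_{z_j}^2\,\mathcal M_\tau\Big(x;\sum_iz_if_i\Big)\Big|_{z=0}.\tag{4.3}$$

The advantage of (4.3) is that the kicks are bounded per unit time, however long the time interval.

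Let $\bar\sigma=\sum_\alpha|\sigma_\alpha|$. Allow complex amplitudes $|z_i|\le\varrho/(3j\bar\sigma)$, a displacement of $x$ of size at most $\varrho/3$, and response kicks of total size at most $\varrho/3$. The first step applies throughout this domain, and the product of velocities is bounded there by $Ce^{C|x|}$.

By (4.2), one derivative of this product with respect to $x$ is bounded by $Ce^{C|x|}e^{-[t(\tau)-\tau]/2}$. Likewise, its derivative with respect to a response kick at $t_l$ is bounded by $Ce^{C|x|}e^{-(t_{l+1}-t_l)/2}$.

Estimate all the other derivatives by Cauchy's inequality. At most $k+r$ of them involve $x$ or the response kicks, and these cost a factor $Ce^{C|x|}$. The derivatives in $z$, together with the prefactor in (4.3), cost

$$\frac{2^j}{j!}\Big(\frac{3j\bar\sigma}{\varrho}\Big)^{2j}\le\big(Cj\,e^{4\beta|x|}\big)^j .$$

This proves Lemma 2.

### 4.2 An exact formula for the remainder

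Let $U^\epsilon(\tau,\tau')$ be the evolution operator with the insertions that fall between $\tau$ and $\tau'$:

$$U^\epsilon(\tau,\tau')=P_{t_i-\tau}M_iP_{t_{i+1}-t_i}\cdots M_lP_{\tau'-t_l}.$$

If there are no insertions it is $P_{\tau'-\tau}$.

The integrand of (2.5) is symmetric, so we may order the $\tau_i$. The earliest kick displaces the state at its own time, and its second derivative, summed over $\alpha$, is $\Delta_D$. Hence $Q_0(\tau)=U^0(\tau,\infty)1$ and

$$Q_j(\tau)=\int_\tau^{t_r}U^0(\tau,\tau')\,\Delta_DQ_{j-1}(\tau')\,d\tau' .$$

Between insertion times this says that $(\partial_\tau+b\cdot\nabla)Q_j=-\Delta_DQ_{j-1}$. Since $b(0)=0$, Lemma 2 shows that the limit (2.6) exists.

The partial sum $S=\sum_{j<n}\epsilon^jQ_j$ satisfies

$$(\partial_\tau+L_\epsilon)S=\epsilon^n\Delta_DQ_{n-1}.$$

It equals 1 after $t_r$, and it is acted on by $M_l$ when $\tau$ decreases through $t_l$. For real $\epsilon>0$ we apply Itô's formula on each interval. This is allowed because $Q_j$ grows at most exponentially in $x$, while the process has the Gaussian moment (A.1). We obtain

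$$U^\epsilon(\tau,\infty)1=\sum_{j<n}\epsilon^jQ_j(\tau)+\epsilon^n\int_\tau^{t_r}U^\epsilon(\tau,\tau')\,\Delta_DQ_{n-1}(\tau')\,d\tau' .\tag{4.4}$$

Now comes the essential choice: the Gaussian weight is made to depend on the order $n$. We take

$$\kappa=\kappa_0n,\qquad\kappa_0=\lambda_{k_0}^{-2},\qquad R=2\|D\|\kappa_0 .$$

Then $\lambda\le\lambda_{k_0}$, and $\eta\in\Omega$ means $\Re(1/\epsilon)>Rn$. Moreover,

$$2Cn|x|\le2C\sqrt n\,|v|\le\tfrac14|v|^2+4C^2n .$$

The exponential in (4.1) thus contributes only a factor $C^n$ to the Gaussian norm, and

$$\|\Delta_DQ_{n-1}(\tau)\|_{k_0+r}\le(Cn)^ne^{-[t(\tau)-\tau]/2}.\tag{4.5}$$

Evaluate (4.4) at $x=0$ and let $\tau\to-\infty$. By (3.2) and (3.4), the leftmost semigroup factor in $U^\epsilon$ stays bounded and tends to $\mu$. Call the resulting functional $\Lambda_\epsilon(\tau')$. By (4.5) and dominated convergence,

$$W(\epsilon)-\sum_{j<n}a_j\epsilon^j=\epsilon^n\int_{-\infty}^{t_r}\Lambda_\epsilon(\tau')\big[\Delta_DQ_{n-1}(\tau')\big]\,d\tau' .\tag{4.6}$$

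Lemma 1 with $\kappa=\kappa_0$ shows that $W$ is holomorphic and bounded for $\Re(1/\epsilon)>R$. With $\kappa=\kappa_0n$ it shows that the right side of (4.6) is holomorphic for $\Re(1/\epsilon)>Rn$. The identity, derived for real $\epsilon$, therefore holds in that disc.

Each $M_l$ maps $H^{k+1}$ into $H^k$ with norm at most $C\sqrt\kappa$. Hence $\Lambda_\epsilon(\tau')$ has norm at most $Cn^{r/2}e^{C(t_r-t_1)}$ on $H^{k_0+r}$. Inserting (4.5), we arrive at the basic estimate:

$$\begin{aligned}|W(\epsilon)|&\le K&&\text{for }\Re(1/\epsilon)>R,\\ \Big|W(\epsilon)-\sum_{j<n}a_j\epsilon^j\Big|&\le K\,(Cn|\epsilon|)^n&&\text{for }\Re(1/\epsilon)>Rn,\quad n\ge1 .\end{aligned}\tag{4.7}$$

The constant $R$ depends only on $A,B,D$. Letting $\epsilon\to0$ also gives $|a_0|\le K$ and $|a_n|\le K(Cn)^n$.

### 4.3 Decay in time

For Theorem 3 we need to know how $K$ depends on the times. Allow $R$ to depend on $r$, and choose $\kappa_0$ so large that Lemma 1(b) applies for all $k_0\le k\le k_0+r$. All the semigroup factors are then bounded uniformly in time. In addition, (3.4) gives $\|\nabla P_tg\|_{k-1}\le Ce^{-t/2}\|g\|_k$.

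Suppose that $M_l$ is a derivative, and let $T=t_{l+1}-t_l$. Then $|W|\le Ce^{-T/2}$. Apart from $(Cn)^n$, the integrand of (4.6) has the following bounds.

- For $\tau'<t_l$ it is at most $e^{-T/4}e^{-[t(\tau')-\tau']/4}$, the geometric mean of the two bounds in Lemma 2.
- For $t_l<\tau'<t_{l+1}$ it is at most $e^{-(\tau'-t_l)/2}e^{-(t_{l+1}-\tau')/2}=e^{-T/2}$.
- For $\tau'>t_{l+1}$ it is at most $e^{-T/2}e^{-[t(\tau')-\tau']/2}$.

We conclude that (4.7) holds with

$$K=Ce^{-T/4},\tag{4.8}$$

and with $C$ and $R$ independent of the times.

## 5. Resummations

### 5.1 The Borel resummation

The Nevanlinna-Sokal theorem [16] requires a remainder bound on one disc for all $n$, whereas the discs in (4.7) shrink. We adapt its proof to this situation.

Put $z=1/\epsilon$, $\mathcal W(z)=W(1/z)/z$ and

$$\rho_n(z)=\mathcal W(z)-\sum_{j<n}a_jz^{-j-1}.$$

By (4.7), $|\rho_n(z)|\le K(Cn)^n|z|^{-n-1}$ for $\Re z>Rn$. For $s\ge0$ define

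$$\widehat W(s)=\sum_{j<n}\frac{a_js^j}{j!}+\frac1{2\pi i}\int_{\Re z=2Rn}e^{sz}\rho_n(z)\,dz .\tag{5.1}$$

This expression does not depend on $n$. Indeed, the line of integration may be shifted to the right, and $\rho_n-\rho_{n+1}=a_nz^{-n-1}$ has the inverse Laplace transform $a_ns^n/n!$.

We may differentiate (5.1) $n-1$ times under the integral. This gives

$$\big|\widehat W^{(n-1)}(s)-a_{n-1}\big|\le\frac{K(Cn)^n}{4Rn}\,e^{2Rns}.$$

At $s=0$ the differentiated integral vanishes, as is seen by closing the contour to the right. Therefore, for all $n\ge0$ and $s\ge0$,

$$\widehat W^{(n)}(0)=a_n,\qquad|\widehat W^{(n)}(s)|\le KC_1^{\,n+1}\,n!\,e^{2R(n+1)s}.\tag{5.2}$$

By Taylor's theorem, $\widehat W$ is analytic at every $s\ge0$, with radius of convergence at least $e^{-2Rs}/C_1$. Near $s=0$ it coincides with (2.7). The case $n=0$ of (5.2) is the required exponential bound.

Finally take the Laplace transform of (5.1) with $n=1$. Fubini's theorem and Cauchy's formula give

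$$\int_0^\infty e^{-zs}\,\widehat W(s)\,ds=\frac{a_0}z+\rho_1(z)=\mathcal W(z),\qquad\Re z>2R .\tag{5.3}$$

This proves Theorem 1 with $\epsilon_0=1/(2R)$. Uniqueness of the stationary state is part of Lemma 1(b).

### 5.2 The resummation at arbitrary Reynolds number

Assume (H). We first show that $W$ is holomorphic near every $\epsilon_*>0$. Choose $\kappa$ so small that $\kappa\epsilon_*\in\Omega$. Now $\lambda$ may be large, but Lemma 1(a) still applies. The function to which $\mu_\epsilon$ is applied in (2.4) is therefore holomorphic in $\epsilon$, with values in $H^0$. It remains to continue $\mu_\epsilon$ as a functional on $H^0$.

*Uniqueness.* This step is standard [13, 17]. By Hörmander's theorem [18], (H) makes $\partial_t-L$ hypoelliptic and $P_1$ strong Feller. Distinct ergodic measures of a strong Feller kernel have disjoint supports.

The unforced flow converges to 0, and the noise stays arbitrarily small on any finite interval with positive probability. So 0 belongs to the support of every probability measure invariant under $P_1$. There is thus only one such measure, $\mu_\epsilon$. By the Jordan decomposition, every finite complex invariant measure is a multiple of it.

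*Compactness.* Take $\epsilon=\epsilon_*$. For $\|g\|_0\le1$, the functions $P_tg$ solve $(\partial_t-L)\varphi=0$ and are bounded in $L^2_{\rm loc}((0,1)\times\mathbb R^m)$. By hypoellipticity and the closed graph theorem, they are bounded in $C^1$ on compact subsets.

Let $I_\ell$ be the indicator function of the ball $|v|\le\ell$. The functions $I_\ell P_tg$, with $\frac13\le t\le\frac23$, then lie in a fixed compact subset of $H^0$. Write

$$P_1=3\int_{1/3}^{2/3}P_{1-t}\,I_\ell\,P_t\,dt+3\int_{1/3}^{2/3}P_{1-t}\,(1-I_\ell)\,P_t\,dt .$$

The first operator is compact, by strong continuity. The second has norm $O(1/\ell)$, by (3.3). Hence $P_1$ is compact on $H^0$.

*Continuation of the stationary state.* We have $P_11=1$. A functional on $H^0$ that is fixed by $P_1$ is a finite invariant measure, and so it is a multiple of $\mu_{\epsilon_*}$. The eigenvalue 1 is therefore isolated and has geometric multiplicity one. There is no Jordan block, since applying $\mu_{\epsilon_*}$ to $(P_1-1)g=1$ would give $0=1$.

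The Riesz projection of an isolated simple eigenvalue remains holomorphic and of rank one under a holomorphic perturbation [19]. Since $P_11=1$ for all $\epsilon$, this projection has the form $g\mapsto\tilde\mu_\epsilon(g)\,1$. The functional $\tilde\mu_\epsilon$ is holomorphic, invariant under $P_1$, and satisfies $\tilde\mu_\epsilon(1)=1$. For real $\epsilon$ it equals $\mu_\epsilon$, by uniqueness.

We conclude that $\mathcal W$ is holomorphic near the whole positive axis. By (4.7), it is also holomorphic and bounded for $\Re z>R$.

*Summation.* We use a device that goes back to Mittag-Leffler and M. Riesz [14, 20]. Fix $z_0=1/\epsilon>0$. For small $\delta$, the function $\mathcal W$ is holomorphic, with bounded derivative, on a fixed half-strip that contains $\{\Re z\ge z_0,\ |{\rm Im}\,z|\le\pi\delta\}$.

Hankel's formula reads

$$\frac1{\Gamma(1+\delta s)}=\frac1{2\pi i}\int_{\mathcal H}e^\zeta\,\zeta^{-1-\delta s}\,d\zeta ,$$

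where $\mathcal H$ consists of a circle $|\zeta|=\zeta_0$ and the two sides of the half-line $(-\infty,-\zeta_0]$. Take $\zeta_0\ge1$ so large that $z_0+\delta\ln\zeta_0>2R$. Fubini's theorem and (5.3) then give

$$\int_0^\infty\frac{e^{-z_0s}\,\widehat W(s)}{\Gamma(1+\delta s)}\,ds=\frac1{2\pi i}\int_{\mathcal H}\frac{e^\zeta}{\zeta}\,\mathcal W(z_0+\delta\ln\zeta)\,d\zeta .\tag{5.4}$$

For $|\zeta|\ge1$ the argument of $\mathcal W$ stays in the half-strip, so we may shrink the circle to $\zeta_0=1$. On the new contour,

$$|\mathcal W(z_0+\delta\ln\zeta)-\mathcal W(z_0)|\le C\delta\,|\ln\zeta| .$$

Since $\int_{\mathcal H}e^\zeta d\zeta/\zeta=2\pi i$, the right side of (5.4) equals $\mathcal W(z_0)+O(\delta)$. Multiplying by $z_0$ gives (2.9) and proves Theorem 2.

### 5.3 The Dyson and Wyld equations

Call a function *admissible* if it is holomorphic for $\Re(1/\epsilon)>R$ and obeys (4.7) with some constants. Section 5.1 applies to every admissible function. Linear combinations and multiplication by $\epsilon$ preserve admissibility. So does integration over a parameter, provided that $C$ and $R$ are fixed and $K$ is integrable.

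We also need compositions. Let $W$ be an admissible vector, and let $\Psi$ be holomorphic near $a_0$. Put $p_n=\sum_{j<n}a_j\epsilon^j$. For $|\epsilon|\le1/(C'n)$ we have

$$|p_n-a_0|\le K\sum_{j\ge1}(C/C')^j .$$

If also $\Re(1/\epsilon)>Rn$, then $|W-p_n|\le K(C/C')^n$. For large $C'$, both $p_n$ and $W$ thus lie in a fixed ball on which $\Psi$ is bounded and Lipschitz. Consequently

$$\Psi(W)-\Psi(p_n)=O\big((Cn|\epsilon|)^n\big).$$

The function $\Psi(p_n)$ is holomorphic and bounded for $|\epsilon|<1/(C'n)$. On half of this disc, its Taylor remainder of order $n$ is $O((C'n|\epsilon|)^n)$. Hence $\Psi(W)$ is admissible, with $R$ replaced by $\max(R,2C')$. Its series is the formal composition.

Now consider, for $t\ge0$,

$$G_{ac}(t),\qquad\dot G_{ac}(t)=\mu_\epsilon(\partial_cL_\epsilon P_tu_a),\qquad\dot F_{ac}(t)=\mu_\epsilon(u_cL_\epsilon P_tu_a).$$

Each is a finite combination, with coefficients constant or linear in $\epsilon$, of quantities (2.4) with $r\le5$. In each of these a derivative immediately precedes $P_t$. By (4.8), all three functions are admissible with $K=Ce^{-t/4}$.

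By (3.4), $F(t)\to0$ as $t\to\infty$. Thus $F(t)=-\int_t^\infty\dot F$ obeys the same bound, and $F(-t)=F(t)^T$. It follows that $F(\omega)$ and

$$X(\omega)=G_0^{-1}(\omega)\,G(\omega)=1+\int_0^\infty e^{i\omega t}\,[\dot G(t)+AG(t)]\,dt$$

are admissible, with constants independent of $\omega$.

At $\epsilon=0$ we have $X=1$ and $F=0$. By the composition rule, the entries of $X^{-1}(\omega)$, and their products with entries of $F(\omega)$ and $X^{-1}(-\omega)$, are admissible uniformly in $\omega$. The solution of (2.10) is

$$\Sigma=(1-X^{-1})\,G_0^{-1},\qquad\Phi=X^{-1}G_0^{-1}F\,\big[X^{-1}(-\omega)\,G_0^{-1}(-\omega)\big]^T-2\epsilon D .$$

Apart from the term $2\epsilon D$, these are linear combinations of the functions just listed and of constants. Both mass operators are therefore admissible, with $R$ independent of $\omega$. Section 5.1 now gives Theorem 3.

### 5.4 Intuitive meaning of the estimates

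The following interpretation is not used in the proofs. The variable $s$ plays the role of the action of a fluctuation of the force, whose probability is roughly $e^{-s/\epsilon}$. A fluctuation of action $s$ can hold the fluid in an unstable regime for a time proportional to $s$. Small perturbations may then grow by a factor $e^{Cs}$.

Each additional order of perturbation theory can pick up another such factor. This is reflected in the exponent of (5.2) and in the choice $\kappa\propto n$. Instability may thus bring singularities of $\widehat W$ close to the positive axis at large $s$. Theorem 1 shows that they never reach it.

## 6. Suggestions for Further Work

For any finite cutoff, the diagrams of [1] determine the stationary correlation and response functions exactly. Under (H) this is true at every Reynolds number, and no nonperturbative information has to be supplied. Three questions remain open.

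The first is uniformity in the cutoff. The number $k_0$ of derivatives in Lemma 1 grows with ${\rm tr}\,A$, and our threshold $\epsilon_0$ is not uniform. In (2.9) the limit $\delta\to0$ must therefore be taken before the cutoff is removed. We do not claim Borel summability for the untruncated equations.

The second concerns the fully line-resummed expansion. Theorem 3 sums the irreducible diagrams in powers of $\epsilon$. It does not say whether the series reorganized in dressed propagators can be summed with those propagators held fixed.

The third is the behavior at large Re. The constant in the error term of (2.9) depends on $\epsilon$, and we have not estimated that dependence. Scaling exponents of the inertial range would require control of $\widehat W(s)$ at large $s$ and large cutoff together.

## Appendix: Construction of the Semigroup

Let $\pi_p$ be the orthogonal projection in $L^2(\gamma)$ onto polynomials of degree at most $p$. For a polynomial $g$ and large $p$, solve

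$$\partial_t\varphi_p=\pi_pL\varphi_p,\qquad\varphi_p(0)=g .$$

This is a finite linear system, and its solution is entire in $\eta$.

The Hermite expansion shows that $\nabla^j\pi_p=\pi_{p-j}\nabla^j$. Since $\nabla^j\varphi_p$ has degree at most $p-j$, the projection drops out when the differentiated equation is paired with $\nabla^j\varphi_p$ or with a constant. These are the only pairings used in Secs. 3.2 and 3.3. All the estimates there consequently hold for $\varphi_p$, uniformly in $p$.

The operator $L$ maps $H^{k+3}$ boundedly into $H^k$, and $\pi_p$ is a contraction on $H^k$. So $\varphi_p$ and $\partial_t\varphi_p$ are bounded in every $H^k$ on finite time intervals. A subsequence converges weakly, at each $t$, to a function $\varphi$ that is locally Lipschitz in $t$ with values in every $H^k$. Testing against polynomials shows that $\partial_t\varphi=L\varphi$.

Let $\eta\in\Omega$ be real, and put $V=e^{|v|^2/2}$. By (2.2),

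$$LV\le\big(\eta\,{\rm tr}\,D-\tfrac12|v|^2\big)V\le C-V.\tag{A.1}$$

Thus the process $v_t$ does not explode, and $\mathbb EV(v_t)$ is bounded in time. There is also a stationary measure for which $V$ is integrable.

By (3.2), $|\varphi|\le CV^{2/3}$ on finite time intervals. By (A.1), $\mathbb EV$ is bounded over stopping times in such an interval. The local martingale $\varphi(t-t',v_{t'})$, $0\le t'\le t$, is therefore uniformly integrable, and

$$\varphi(t,v)=\mathbb E_v\,g(v_t)=P_tg(v).$$

The limit is thus unique for real $\eta$, and the whole sequence converges. Vitali's theorem extends the weak convergence to all $\eta\in\Omega$, with a holomorphic limit.

The estimates survive the weak limit. Polynomials are dense in $H^k$, so $P_t$ and $\mu$ extend to $H^k$ with the bounds (3.3) and (3.4). These bounds also give strong continuity in $t$ and holomorphy in operator norm. For real $\eta$ and $g\in H^{k_0}$, (3.2) and (A.1) show that the extension is still the Markov expectation.

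Finally, in case (b) and for real $\eta$, we have $P_tg\to\mu(g)$ pointwise. For smooth compactly supported $g$, bounded convergence shows that every stationary measure gives $g$ the average $\mu(g)$. The stationary measure is therefore unique. By (3.2) and the integrability of $V$, it represents $\mu$ on all of $H^k$. This completes the proof of Lemma 1.
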